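\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Ga}{\widehat{\mathbb G}_a}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The period mapping and bounded series]{The Gross--Hopkins period
mapping and logarithms modulo bounded series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The period mapping of Lubin--Tate space is described as the logarithm of
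the universal deformation, taken modulo power series with bounded
denominators. This gives a short proof of the theorem of Hopkins and Gross
that the mapping is \'etale and equivariant and decides which isogenies
deform. The proof rests on Taylor's formula and on the Lubin--Tate
calculation of first order deformations.
\end{abstract}

\maketitle

\section*{Introduction}

Lubin and Tate \cite{LT} showed that the deformations of a one-dimensional
formal group of finite height are parametrized by a polydisc. Hopkins and
Gross \cite[Theorem~1]{HG} found an \'etale map from this polydisc to
projective space, which linearizes the action of the automorphism group and
detects the isogenies between deformations. Their announcement constructs
the map by means of Dwork's theorem on differential equations with a
Frobenius structure. Their full proof \cite{GH} works with a special
universal group law, obtains the periods as limits of its logarithm's
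normalized coefficients, and computes a Jacobian. The explicit approach was
continued by Yu \cite{Yu} and, using displays, by Fargues \cite{Fargues}.
Rapoport and Zink \cite[Chapter~5]{RZ} gave a conceptual and much more
general proof. It depends on the crystals of $p$-divisible groups, the
rigidity of quasi-isogenies, and the Grothendieck--Messing lifting theorem.

Here we give a proof that needs neither the computations nor the general
theory. Let $\ell$ be the logarithm of any universal deformation. Modulo
series with bounded denominators, the quasi-logarithms of a deformation form
a module which, by Taylor's formula, is the same at every point of the
polydisc. The period of a point is the line spanned by $\ell$ in this
module. Universality says that $\ell$ and its partial derivatives in the
deformation parameters form a basis, and this is exactly the statement that
the period mapping is \'etale. An isogeny which matches two periods is
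deformed by lifting it to an arbitrary power series, multiplying by a power
of $p$, and subtracting one correction term.

\section{The period mapping}

\subsection{Lubin--Tate space}\label{sec-statement}
Fix a one-dimensional commutative formal group law $F_0$ of height
$n<\infty$ over an algebraically closed field $k$ of characteristic $p$.
Write $W$ for the Witt vectors of $k$, and put
\[
K=W[1/p],\qquad G=\Aut(F_0),\qquad D=\End(F_0)\otimes\Q.
\]
Then $D$ is a division algebra with $D\otimes_{\Q_p}K\simeq M_n(K)$. The
unique $n$-dimensional module over this matrix algebra is the
\emph{natural representation} of $D$ and of $G$.

Let $F$ be a universal deformation of $F_0$ over
$A=W[[u_1,\dots,u_{n-1}]]$. Put $X=\Spf A$, and let $X_K$ be its generic
fibre, the open unit polydisc. The group $G$ acts on $X$ by the rule that
$T\in G$ lifts to an isomorphism $F\to F_{T\cdot u}$.

By a \emph{base} we mean a $p$-torsion-free $W$-algebra $R$, complete and
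separated for the powers of a given ideal $I$ containing $p$. We always
write $L=R[1/p]$. A point $a\in X(R)$ is an $(n-1)$-tuple of elements of
$I$, and $F_a$ is the corresponding specialization of $F$. An isogeny $T$ of
$F_0$ \emph{deforms} to $f:F_a\to F_b$ if $f$ is a homomorphism over $R$
with $f\equiv T \pmod I$. Such an $f$ is an isogeny, by Weierstrass
preparation.

Call the base \emph{$p$-adic} if $I^N\subseteq pR$ for some $N$. Since
$\lfloor j/N\rfloor-v_p(j)\to\infty$, we can then fix an integer $m\ge0$
such that
\begin{equation}\label{eq-m}
p^mI^j\subseteq pjR\qquad\text{for all }j\ge1.
\end{equation}
The main example comes from an affinoid $K$-algebra $L$. Take for $R$ the
image of $W\langle t_1,\dots,t_d\rangle$ under a surjection
$K\langle t_1,\dots,t_d\rangle\to L$, and for $I$ the radical of $pR$. Any
finite subset of $X_K(L)$ lies in $X(R)$ for such an $R$. If $L$ is reduced,
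the ring of all power-bounded elements is of this form \cite[\S6.4]{BGR},
and for it $X(R)=X_K(L)$.

Let $E$ be the universal additive extension of $F$. The bundle
$\M=\Lie(E)$ carries the crystalline connection $\nabla$ and maps onto
$\Lie(F)$. Let $V$ be the space of horizontal sections of $\M_K$ on $X_K$,
and let $\PP(V)$ be the space of hyperplanes in $V$. The \emph{period
mapping} $\Phi$ assigns to $a$ the kernel of
$V\otimes L\to\Lie(F_a)\otimes L$. We shall prove the theorem of Hopkins and
Gross in the following form.

\begin{thm}\label{thm-main}
The space $V$ is the natural representation of $G$, we have
$V\otimes\OO_{X_K}\simeq\M_K$, and
\[
\Phi:X_K\to\PP(V)
\]
is an \'etale, $G$-equivariant morphism of rigid analytic spaces. If $R$ is
a $p$-adic base, $a,b\in X(R)$, and $T$ is an isogeny of $F_0$, then the
following are equivalent:
\begin{enumerate}
\item[(i)] $T\cdot\Phi(a)=\Phi(b)$;
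\item[(ii)] the element $T$ of $D^\times$ deforms to an element $f_T$ of
$\Hom(F_a,F_b)\otimes\Q$; that is, $p^\nu T$ deforms to an isogeny
$F_a\to F_b$ for some $\nu\ge0$;
\item[(iii)] $p^mT$ deforms to an isogeny $F_a\to F_b$.
\end{enumerate}
\end{thm}

\begin{rem}
(1) The criterion in \cite{HG} views $T$ as an element of $D^\times$ and
does not display the power of $p$. It has to be read as in (ii). Otherwise
the case $T=1$ would make $\Phi$ injective, whereas for $n\ge2$ its
geometric fibres are infinite, as is noted there directly after the theorem.
Condition (iii) adds a uniform bound for the power. If $a$ and $b$ are
divisible by $p$, we may take $I=pR$ and $m=0$, so that $T$ itself deforms.

(2) When the affinoid $L$ is not reduced, ``integral'' has to refer to a
bounded subring, as above. The power-bounded elements of $K[\epsilon]$,
where $\epsilon^2=0$, form the ring $W+K\epsilon$, and over this ring all
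the laws $F_{\epsilon v}$ are equivalent by way of their logarithms.
\end{rem}

In \S\S\ref{sec-ql}--\ref{sec-isog} we construct $V$ and $\Phi$ directly and
prove their properties. In \S\ref{sec-E} we check that they are the objects
defined above.

\subsection{Quasi-logarithms}\label{sec-ql}
A power series over $L$ is \emph{integral} if its coefficients lie in $R$,
and \emph{bounded} if its product with some power of $p$ is integral. We
write $g\sim h$ when $g-h$ is bounded.

\begin{lem}\label{lem-taylor}
Let $R$ be a $p$-adic base, and let $g\in xL[[x]]$ have integral derivative.
Let $s$ and $t$ be integral series in one or more variables, without
constant term, such that $s\equiv t\pmod I$. Then $p^m(g(s)-g(t))$ has
coefficients in $pR$. Consequently $g(s)\sim g(t)$ whenever $g'$ is bounded.
\end{lem}

\begin{proof}
Write Taylor's formula as
\[
g(s)-g(t)=\sum_{j\ge1}\frac{g^{(j)}(t)}{(j-1)!}\cdot\frac{(s-t)^j}{j}.
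\]
Only finitely many terms contribute in each degree. The first factor is
integral, since $g^{(j)}/(j-1)!$ is a divided derivative of $g'$. Apply
\eqref{eq-m} to the second.
\end{proof}

For $a\in X(R)$ put
\[
\delta_ag=g(F_a(x,y))-g(x)-g(y),
\]
and omit the subscript for the universal law. Let $\ell\in A[1/p][[x]]$ be
the logarithm of $F$. With $\partial_i=\partial/\partial u_i$ acting on
coefficients, set
\[
\ell_0=\ell,\qquad \ell_i=\partial_i\ell\quad(1\le i\le n-1).
\]
A superscript $a$ will denote specialization at $a$. Since $\ell'(x)\,dx$ is
the invariant differential, $\ell'$ is a unit of $A[[x]]$. Hence every
$\ell_i'$ is integral. Differentiating the identity $\delta\ell=0$ shows
that the series
\[
c_i:=\delta\ell_i=-\ell'(F(x,y))\,\partial_iF(x,y)\qquad(1\le i\le n-1)
\]
are integral too.

A \emph{cocycle} for $F_a$ is a series $c(x,y)$, without constant term, on
which the operator
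\[
\beta c=\bigl(c(x,y)-c(y,x),\ \
c(x,y)+c(F_a(x,y),z)-c(y,z)-c(x,F_a(y,z))\bigr)
\]
vanishes. Every coboundary $\delta_a g$ is a cocycle. We use two facts about
the special fibre, both from the construction of $X$ in
\cite[\S\S2--3]{LT}:
\begin{enumerate}
\item[(a)] $\Hom(F_0,\Ga)=0$;
\item[(b)] the reductions of $c_1,\dots,c_{n-1}$ form a $k$-basis of
$\Ext(F_0,\Ga)$, the space of cocycles for $F_0$ modulo coboundaries.
\end{enumerate}
Fact (b) is the universal property of $F$ for the single ring $k[\epsilon]$.
Indeed, the deformations to $k[\epsilon]$ are the laws
$F_0-\epsilon c/\ell'(F_0)$ with $c$ a cocycle, equivalence changes $c$ by a
coboundary, and $F_{\epsilon v}$ corresponds to $\sum v_ic_i$.

\begin{lem}\label{lem-basis}
Let $R$ be a base and $a\in X(R)$. Every $g\in xL[[x]]$ with $\delta_ag$
integral has a unique expression
\[
g=h+\sum_{i=0}^{n-1}v_i\ell_i^a,\qquad
h\in xR[[x]],\quad v_0\in L,\quad v_1,\dots,v_{n-1}\in R.
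\]
\end{lem}

\begin{proof}
Put $\theta(h,v)=\delta_ah+\sum_{i\ge1}v_ic_i^a$, and consider the complex
\begin{equation}\label{eq-complex}
0\to xR[[x]]\oplus R^{n-1}\xrightarrow{\ \theta\ }(x,y)R[[x,y]]
\xrightarrow{\ \beta\ }R[[x,y]]\oplus R[[x,y,z]].
\end{equation}
Filter it by requiring all coefficients to lie in $I^j$. The $j$th graded
piece is the same complex for $F_0$, with coefficients in the $k$-vector
space $Q=I^j/I^{j+1}$. Each coefficient of a value of $\theta$ or $\beta$
involves only finitely many coefficients of the argument. So the complex
with coefficients in $Q$ is $\Hom_k(C,Q)$, for a complex $C$ of vector
spaces independent of $Q$. For $Q=k$ it is exact, by (a) and (b). Hence $C$
is exact, and so is each graded piece. The filtration is complete and
separated, so \eqref{eq-complex} is exact.

Thus $\delta_ag=\theta(h,v)$ for a unique pair $(h,v)$. This equation says
that $g-h-\sum_{i\ge1}v_i\ell_i^a$ is a homomorphism $F_a\to\Ga$ over the
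$\Q$-algebra $L$, that is, a multiple of $\ell^a$.
\end{proof}

For a $p$-adic base $R$, define the $L$-module of quasi-logarithms modulo
bounded series:
\[
H(R)=\frac{\{\,g\in xL[[x]] : g'\text{ and }\delta_ag\text{ are bounded}\,\}}
{\{\,g\in xL[[x]] : g\text{ is bounded}\,\}}.
\]
We write $[g]$ for the class of $g$.

\begin{prop}\label{prop-H}
The module $H(R)$ does not depend on $a$. For every $a\in X(R)$ the classes
$[\ell_0^a],\dots,[\ell_{n-1}^a]$ form a basis of it.
\end{prop}

\begin{proof}
Since $F_a\equiv F_b\pmod I$, Lemma~\ref{lem-taylor} gives
$\delta_ag\sim\delta_bg$ whenever $g'$ is bounded. The second assertion is
Lemma~\ref{lem-basis} with $p$ inverted.
\end{proof}

Let $o\in X(W)$ be the origin. Put $H=H(W)$, with basis $e_j=[\ell_j^o]$.
The case $a=o$ of the proposition shows that
\[
H(R)=H\otimes_KL.
\]
From now on $V$ denotes the dual of $H$. Thus $\PP(V)$ is the space of lines
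in $H$.

\subsection{The \'etale map}\label{sec-etale}
The space $X_K$ is the increasing union of the closed polydiscs
$|u_i|^r\le|p|$, for $r\ge1$. Their affinoid algebras are $L_r=R_r[1/p]$,
where
\[
R_r=W\langle w_1,\dots,w_{n-1}\rangle[u_1,\dots,u_{n-1}]/(u_i^r-pw_i)_i.
\]
With $I=(p,u_1,\dots,u_{n-1})$ this is a $p$-adic base, and it has the
tautological point $u$. In $H(R_r)$ we can therefore write
\begin{equation}\label{eq-phi}
[\ell]=\sum_{j=0}^{n-1}\phi_je_j,\qquad\phi_j\in L_r.
\end{equation}
The $\phi_j$ are unique, so they are compatible as $r$ varies and define
rigid analytic functions on $X_K$. A point $a$ with values in a $p$-adic
base $R$ extends to a homomorphism $R_r\to R$ for large $r$. Hence
$[\ell^a]=\sum\phi_j(a)e_j$.

The derivation $p\,\partial_i$ preserves $R_r$, so $\partial_i$ takes
bounded series to bounded series. We may thus differentiate \eqref{eq-phi}:
\[
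[\ell_i]=\sum_{j=0}^{n-1}(\partial_i\phi_j)\,e_j\qquad(1\le i\le n-1).
\]
Let $J$ be the square matrix with rows
$(\phi_j),(\partial_1\phi_j),\dots,(\partial_{n-1}\phi_j)$. By
Proposition~\ref{prop-H} it expresses one basis of $H(R_r)$ in terms of
another, so \emph{$J$ is invertible}. In particular the $\phi_j$ have no
common zero, and they define a rigid analytic morphism
\[
\Phi=[\phi_0:\dots:\phi_{n-1}]:X_K\to\PP(V).
\]
The hyperplane $\Phi(a)$ is the annihilator of $[\ell^a]$. Where
$\phi_j\ne0$, the Jacobian determinant of the affine coordinates
$(\phi_i/\phi_j)_{i\ne j}$ is $\pm\phi_j^{-n}\det J$. This is a unit, so
$\Phi$ is \'etale.

\subsection{Isogenies and the $G$-action}\label{sec-isog}
Given $T\in\End(F_0)$, choose any series $\tilde T\in xR[[x]]$ congruent to
$T$ modulo $I$, and put $T^*[g]=[g\circ\tilde T]$. By
Lemma~\ref{lem-taylor},
\begin{gather*}
g\bigl(\tilde T(F_a(x,y))\bigr)\sim g\bigl(F_a(\tilde T(x),\tilde T(y))\bigr)
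\sim g(\tilde T(x))+g(\tilde T(y)),
\end{gather*}
so $T^*$ is an endomorphism of $H(R)$. By the same lemma it is independent
of $\tilde T$. As $\tilde T$ can be chosen over $W$, it comes from an
endomorphism of $H$.

Clearly $(ST)^*=T^*S^*$. Also $(S+T)^*=S^*+T^*$, because
$g(F_a(\tilde S,\tilde T))\sim g(\tilde S)+g(\tilde T)$. An element
$\gamma\in\Z_p$ lifts to an endomorphism of $F$ which multiplies $\ell$ by
$\gamma$. So the constant matrix $\gamma^*-\gamma$ kills the vector
\eqref{eq-phi}. It then kills the derivatives $[\ell_i]$ as well, and is
zero. Thus $V$ is an $n$-dimensional left module over $D\otimes_{\Q_p}K$,
which is to say the natural representation.

Now let $T$ be an isogeny. The hyperplanes $\Phi(a)$ and $T^{-1}\Phi(b)$ are
the annihilators of $[\ell^a]$ and $T^*[\ell^b]$. Each of these two vectors
belongs to a basis of $H(R)$. So condition (i) of the theorem is equivalent
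to
\begin{equation}\label{eq-line}
T^*[\ell^b]\in L\cdot[\ell^a].
\end{equation}

\begin{proof}[Proof that \textup{(i)}, \textup{(ii)} and \textup{(iii)} are equivalent]
Plainly (iii) implies (ii). If $p^\nu T$ deforms to $f:F_a\to F_b$, then
$\ell^b\circ f=f'(0)\,\ell^a$. Using $f$ as the lift of $p^\nu T$, we get
$p^\nu T^*[\ell^b]=f'(0)[\ell^a]$. So (ii) implies (i).

Assume (i), and put $g=p^m\,\ell^b\circ\tilde T$. By Lemma~\ref{lem-taylor},
\[
\delta_ag=p^m\Bigl(\ell^b\bigl(\tilde T(F_a(x,y))\bigr)
-\ell^b\bigl(F_b(\tilde T(x),\tilde T(y))\bigr)\Bigr)
\]
has coefficients in $pR$. Lemma~\ref{lem-basis}, applied to $g/p$, gives
$g=ph+\sum v_i\ell_i^a$ with $h\in xR[[x]]$ and $v_i\in L$. By
\eqref{eq-line} and Proposition~\ref{prop-H}, $v_i=0$ for $i\ge1$. Thus
\[
p^m\,\ell^b\circ\tilde T=v_0\ell^a+ph.
\]
The series $\mu(x)=\ell^b(px)/p=x+\cdots$ is integral, because $(\ell^b)'$
is integral and $p^{j-1}/j\in\Z_p$. It therefore has an integral inverse
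under composition. The series $t=p\,\mu^{-1}(h)$ is divisible by $p$ and
satisfies $\ell^b(t)=ph$. Set
\[
f=[p^m]_{F_b}(\tilde T)\ -_{F_b}\ t.
\]
Then $f$ is integral, $f\equiv p^mT\pmod I$, and $\ell^b\circ f=v_0\ell^a$.
The last equation says that $f$ is a homomorphism $F_a\to F_b$. This
is (iii).
\end{proof}

For $T\in G$, apply the implication (ii)$\Rightarrow$(i) over each $R_r$,
with $a=u$ and $b=T\cdot u$. It gives $\Phi(T\cdot u)=T\cdot\Phi(u)$, so
$\Phi$ is $G$-equivariant.

\subsection{The universal additive extension}\label{sec-E}
It remains to compare definitions. The exactness of \eqref{eq-complex} for
the base $A$, with its maximal ideal, says that $\Hom(F,\Ga)=0$ and that the
$c_i$ are a basis of $\Ext(F,\Ga)$. So $E$ is the formal group with
coordinates $z=(x,t_1,\dots,t_{n-1})$ and law
\[
(x,t)+(y,s)=\bigl(F(x,y),\ (t_i+s_i+c_i(x,y))_i\bigr).
\]
The series $\lambda_0=\ell(x)$ and $\lambda_i=\ell_i(x)-t_i$ are additive
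for this law. Their differentials in $z$ are integral and form a basis of
the module $\M^\vee$ of invariant differentials on $E$. We identify each
invariant differential with its primitive $\lambda\in\bigoplus A\lambda_i$.
By Proposition~\ref{prop-H}, the map $\lambda\mapsto[\lambda(x,0)]$ gives
isomorphisms
\begin{equation}\label{eq-compare}
\M^\vee\otimes_AL_r\ \xrightarrow{\ \sim\ }\ H\otimes_KL_r .
\end{equation}
Dually, $\M_K\simeq V\otimes\OO_{X_K}$. The projection to $\Lie(F)$ is
evaluation on $\lambda_0$, which becomes evaluation on $[\ell]$.

The crystalline connection in the direction $\partial_i$ is, by definition
\cite{Messing}, induced by an isomorphism over $A[\epsilon]$ from $E$ to its
pull-back along $u_i\mapsto u_i+\epsilon$. All we need about this
isomorphism is that it lifts the identity. It then has the form
$z\mapsto z+\epsilon\,\xi(z)$ with $\xi$ integral, and
\[
\nabla_{\partial_i}\lambda=\partial_i\lambda+\langle d\lambda,\xi\rangle .
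\]
The last term is integral, so \eqref{eq-compare} carries
$\nabla_{\partial_i}$ to $1\otimes\partial_i$. Hence the horizontal sections
of $\M_K$ are exactly the elements of $V$, and the period mapping is the map
$\Phi$ of \S\ref{sec-etale}.

Finally, $T\in G$ acts on $\M$ through the isomorphism $E\to E_{T\cdot u}$
which covers its lift $f:F\to F_{T\cdot u}$. This sends $(x,0)$ to
$(f(x),s(x))$ for some integral $s$. For $\lambda$ on $E_{T\cdot u}$ we have
\[
[\lambda(f(x),s(x))]=[\lambda(f(x),0)]=T^*[\lambda(x,0)].
\]
So the action on $V$ is that of \S\ref{sec-isog}. This completes the proof
of Theorem~\ref{thm-main}. \qed

\begin{rem}
(1) The description of Dieudonn\'e modules by quasi-logarithms goes back to
Honda \cite{Honda}, Fontaine \cite{Fontaine} and Katz \cite[\S5]{Katz}, who
also relates it to additive extensions. Lemma~\ref{lem-taylor} is the key
lemma of \cite[\S5.1]{Katz}, with the estimate \eqref{eq-m} in place of
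divided powers. Over a $p$-adic field, quasi-logarithms modulo bounded
series were used by Colmez \cite{Colmez}; see also \cite{Kiyohara}. Lifting
homomorphisms through congruences between logarithms is the method of Honda
and Fontaine over discrete valuation rings.

(2) The closest earlier treatment of Theorem~\ref{thm-main} is
\cite[\S\S21--23]{GH}. The quasi-logarithms $\ell_i$ appear in that paper
for a $p$-typical law, and its Proposition~22.2 is an invariance statement
of the same kind as Lemma~\ref{lem-taylor}. It is also known that horizontal
classes are represented by series with constant coefficients; see
\cite[\S2.2]{NPR}, where Dwork's theorem is invoked for convergence. Lecture
notes on the subject include \cite{Anschutz,Weinstein}.

(3) It is a familiar principle that the differential of a period mapping is
a Kodaira--Spencer map, and \S\ref{sec-etale} is an instance of it. The
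saving in the present proof comes from establishing
Proposition~\ref{prop-H} over every $p$-adic base and using it at two
points. At the origin it gives the horizontal sections on the whole
polydisc, with no Frobenius structure and no limit formula. At the
tautological point it gives the invertibility of $J$.
\end{rem}

\section{The canonical bundle}

The application to stable homotopy theory in \cite{HG} uses an integral
consequence of the theorem, obtained in \cite{GH} by analyzing the Jacobian.
It too follows without computation. Let $\omega$ be the dual of $\Lie(F)$,
and let $[\det]$ denote the twist by the reduced norm $G\to\Z_p^\times$.

\begin{cor}[Hopkins--Gross]
There is an isomorphism $\Omega^{n-1}_{X/W}\simeq\omega^{\otimes n}[\det]$
of $G$-equivariant line bundles on $X$.
\end{cor}

\begin{proof}
Write $\det J=\sum d_\alpha u^\alpha$. The matrix $J(o)$ is the identity, so
$d_0=1$. A unit on a closed polydisc is dominated by its constant term, so
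$|d_\alpha|\,|p|^{|\alpha|/r}\le1$ for every $r$. Hence all $d_\alpha$ lie
in $W$, and $\det J\in A^\times$.

The Euler sequence gives
$\bigwedge^nV\otimes\OO(-n)\simeq\Omega^{n-1}_{\PP(V)}$, and $G$ acts on
$\bigwedge^nV$ by the reduced norm. Pulling back along the \'etale map
$\Phi$ gives an equivariant isomorphism
$\omega_K^{\otimes n}[\det]\simeq\Omega^{n-1}_{X_K}$. If $\bigwedge^nV$ is
trivialized by the basis dual to the $e_j$, it sends the generator
$(d\ell)^{\otimes n}$ to
\[
\sum_j(-1)^j\phi_j\,d\phi_0\wedge\dots\wedge\widehat{d\phi_j}\wedge\dots
\wedge d\phi_{n-1}=\det J\cdot du_1\wedge\dots\wedge du_{n-1}.
\]
Since $\det J\in A^\times$, it restricts to an isomorphism over $A$.
\end{proof}

\end{document}
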